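# Optimal subelliptic estimates for Bismut's hypoelliptic Laplacian on manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nier and Shen proved a subelliptic estimate for Bismut's hypoelliptic Laplacian on a manifold with boundary and left its optimality open. We improve all four of its exponents and determine the best regularity and resolvent exponents on every manifold. The full vertical harmonic oscillator is controlled exactly when the boundary is convex; otherwise the best power is 13/14. The best Sobolev gain is 2/3, 13/21 or 1/2, according to the sign of the second fundamental form.

## 1. Introduction

Let $Q$ be a smooth compact Riemannian manifold of dimension $d$ with boundary, and let $X=T^*Q$. Fix $b\ne0$. Let $B=\overline B^{\phi_b}_{g,\mathfrak h}$ be the realization of Bismut's hypoelliptic Laplacian constructed in [NS], acting on forms of all degrees.

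Write $\mathcal O=\frac12(-\Delta_p+|p|^2)$. Let $\mathcal W^\sigma$ be Lebeau's Sobolev scale, and let $\|\cdot\|_\partial$ be the norm of $L^2(\partial X,|p_1|dv_{\partial X})$, where $p_1$ is the normal momentum.

### Previous results

The estimate in the main theorem of Nier and Shen [NS, Theorem 1.3], which rests on Nier's memoir [N], is
$$\|\mathcal O^{1/2}s\|+\|s\|_{\mathcal W^{1/3}}+\langle\lambda\rangle^{1/4}\|s\|+\|\langle p\rangle^{-1}s\|_\partial\le C\|(C+B-i\lambda)s\|.\tag{1}$$
Its optimality is left open in [NS, §1.4 and §6.4]. I know of no later improvement for curved boundaries.

On closed manifolds, Lebeau [L] controls $\mathcal O$, $\mathcal W^{2/3}$ and $\langle\lambda\rangle^{1/2}$. Later treatments of maximal estimates are due to Nier–Sang–White [NSW] and Villani [V]. Lebeau's result extends by doubling to metrics that are products near the boundary.

For scalar equations with specular reflection in Euclidean domains, Dong–Guo–Yastrzhembskiy [DGY] estimate second velocity derivatives with a loss of velocity weights. In our setting their method controls $\langle p\rangle^{-1}\mathcal Os$. Ros-Oton–Weidner [RW] determine the optimal Hölder regularity of rapidly decaying solutions. The exponents in (1), however, depend on the behaviour as $|p|\to\infty$.

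### The new result

Let $\mathrm{II}$ be the second fundamental form of $\partial Q$, positive for Euclidean balls. Define:

| $\mathrm{II}$ on $\partial Q$ | $\theta$ | $\kappa$ | $\sigma$ |
|---|---|---|---|
| identically zero | $1$ | $0$ | $2/3$ |
| $\ge0$, not identically zero | $1$ | $0$ | $1/2$ |
| $\le0$, not identically zero | $13/14$ | $1/6$ | $13/21$ |
| takes both signs | $13/14$ | $1/6$ | $1/2$ |

**Theorem.**

(a) There is $C>0$ such that, for all $s\in D(B)$ and $\lambda\in\mathbb R$,
$$\|\mathcal O^{\theta}s\|+\|s\|_{\mathcal W^{\sigma}}+\langle\lambda\rangle^{1/2}\|s\|+\|\langle p\rangle^{1/2}s\|_\partial\le C\|(C+B-i\lambda)s\|.$$
The same bound holds for $\|\langle p\rangle^{-\kappa}\mathcal Os\|$ and $\langle\lambda\rangle^{1/4}\|\langle p\rangle^{-1/2}s\|_\partial$.

(b) On every $Q$, neither $\theta$ nor $\sigma$ can be increased and $\kappa$ cannot be decreased, even for $\lambda=0$. The exponent in $\langle\lambda\rangle^{1/2}\|s\|$ cannot be increased. If $\mathrm{II}$ has a positive eigenvalue somewhere, the trace weight $\langle p\rangle^{1/2}$ is also optimal.

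Thus $D(B)\subset D(\mathcal O)$ if and only if $\mathrm{II}\ge0$, and $D(B)\subset\mathcal W^{2/3}$ if and only if $\mathrm{II}\equiv0$. By a Neumann series, the spectrum lies in $\{\operatorname{Re}z\ge c|\operatorname{Im}z|^{1/2}-C\}$; the exponent in [NS] is $1/4$. No uniformity in $b$ is claimed.

The proof uses mirror extension as in [N, NS, DGY], spatial localization at scale $1/|p|$ as in [NSW], and commutator arguments in the spirit of Hörmander [H] and Bouchut [Bo]. The main new ingredients are Proposition 3 and the quasimodes of Section 7.

Implicit constants below are independent of the functions, of $\lambda$, and of the scale parameters until these are fixed. We fix a smooth cutoff $0\le\chi\le1$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

## 2. Reduction to a scalar operator

Forms on $X$ are sections of the pullback of $E=\Lambda T^*Q\otimes\Lambda TQ\otimes\mathfrak f$, where $\mathfrak f$ is the flat coefficient bundle. The metric in [NS] is the pulled-back metric times $\langle p\rangle^{N_V-N_H}$. We remove this weight by multiplying sections by its square root, and understand $\mathcal O$ after this unitary identification. We use three facts from [NS].

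1. (§6.1.) $P:=2b^2B=\mathcal O-b\nabla_{\mathcal Y}+\mathcal M$. Here $\mathcal Y$ is the geodesic vector field, $\nabla$ is a pulled-back unitary connection, and $|\mathcal Ms|\lesssim|\nabla_ps|+\langle p\rangle|s|$.
2. (Theorem 1.3.) $C+B$ is maximal accretive. A core consists of the smooth compactly supported sections with $s(q,-p_1,p')=Js(q,p_1,p')$ on $\partial X$. Here $J$ is a smooth unitary involution of $E|_{\partial Q}$, with both eigenvalues $\pm1$ at each point.
3. (§3.3.) In charts, the $\mathcal W^1$ norm is equivalent to $\|\nabla_qs\|+\|\langle p\rangle\nabla_ps\|+\|\langle p\rangle^2s\|$. Intermediate spaces are defined by interpolation with $L^2$ and restriction.

It suffices to prove (a) on the core.

### Energy and resolvent estimates

Put $f=(C+P-i\lambda)s$ and $T=-b\nabla_{\mathcal Y}-i\lambda$. On the core, $T$ is skew-symmetric and commutes with $\langle p\rangle$. Pairing $f$ with $s$ and with $\langle p\rangle^2s$ gives, for large $C$,
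$$\|\mathcal O^{1/2}s\|^2\lesssim\|f\|\|s\|,\qquad \|\langle p\rangle\nabla_ps\|+\|\langle p\rangle^2s\|\lesssim\|f\|.\tag2$$

The unitary dilations $U_ts=e^{dt/2}s(q,e^tp)$ preserve the core, and
$$TU_t=e^{-t}U_tT+i\lambda(e^{-t}-1)U_t.$$
For $0<t\le1$, (2) and $Ts=f-(C+\mathcal O+\mathcal M)s$ give
$$|\langle Ts,U_{\pm t}s\rangle|\lesssim\|f\|\|s\|,\qquad\|U_ts-s\|\lesssim t\|f\|.$$
Hence $t|\lambda||\langle U_ts,s\rangle|\lesssim\|f\|\|s\|$, and so $\|s\|\lesssim(t+1/(t|\lambda|))\|f\|$. Taking $t=|\lambda|^{-1/2}$ when $|\lambda|\ge1$ proves
$$\langle\lambda\rangle^{1/2}\|s\|\lesssim\|f\|.\tag3$$

### Coordinates

Use a finite partition of unity on $Q$ and orthonormal frames diagonalizing $J$. Near the boundary take coordinates $q=(x,y)$, $x\ge0$, with metric $dx^2+m(x,y)$. Then $\mathrm{II}=-\frac12\partial_xm|_{x=0}$.

From now on $p=(v,w)$ denotes the coordinate velocity divided by the real number $c$ with $2bc^3=-1$. In these variables $-b\mathcal Y-\frac12\Delta_p$ becomes $L/(2c^2)$, where
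$$L=p\cdot\nabla_q+G(q,p)\cdot\nabla_p-g^{ij}(q)\partial_{p_i}\partial_{p_j},$$
$$G^v=\tfrac12\partial_xm(w,w),\qquad G^w=-v\,m^{-1}(\partial_xm)w-\Gamma(w,w).\tag4$$
Here $\Gamma$ denotes the Christoffel symbols of $m(x,\cdot)$.

Extend each component $u$ by $u(-x,y,-v,w)=\pm u(x,y,v,w)$, with the sign given by $J$. Extend $L$ using $m(|x|,y)$. Then $u$ belongs to the class $\mathcal C$ of continuous compactly supported functions that are smooth on each closed half-space $\{\pm x\ge0\}$.

After rescaling $\lambda$, (2) gives
$$\mathcal F(u):=\|(L-i\lambda)u\|+\|\langle p\rangle\nabla_pu\|+\|\langle p\rangle^2u\|\lesssim\|f\|.$$
Conversely, $\|f\|\lesssim\mathcal F(u)$ for a section supported in one chart with a single component $u$.

Put $\delta_h^ku=u(q+he_k,p)-u(q,p)$ and, for $0<\gamma<1$,
$$[u]_\gamma^2=\sum_k\int_0^\infty\|\delta^k_hu\|^2_{x>0}\,h^{-1-2\gamma}dh.$$
The restriction $x>0$ is omitted in interior charts. We have
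$$h^{-\gamma}\|\delta_h^ku\|_{x>0}\lesssim\|u\|_{\mathcal W^\gamma}\lesssim[u]_\gamma+\|\langle p\rangle\nabla_pu\|+\|\langle p\rangle^2u\|.\tag5$$
The first inequality is interpolation. For the second, extend evenly in $x$ alone and bound the $K$-functional at $t$ by splitting at $q$-frequency $1/t$.

Finally, for $0\le\gamma\le1$, the norm $\|\mathcal O^\gamma u\|$ is equivalent to $\||D_p|^{2\gamma}u\|+\|\langle p\rangle^{2\gamma}u\|$.

## 3. Model operators

On $\mathbb R^2_{x,v}$ write $Z=\partial_v$ and
$$\mathcal H=\{u\in L^2:Z^2u,\ v\partial_xu\in L^2\}\supset\mathcal C.$$
The space $C_c^\infty$ is dense in $\mathcal H$: cut off in $v$ and then in $x$, and mollify in $x$ and then in $v$. Estimates on $\mathcal C$ therefore extend to $\mathcal H$.

**Lemma 1 (constant force).** Let $y,w,\beta\in\mathbb R^n$, with $\beta$ constant. Let $A$ be an accretive operator acting only in additional variables, possibly a scalar. Then
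$$\|\Delta_wu\|+\||D_y|^{2/3}u\|\lesssim\|(w\cdot\nabla_y+\beta\cdot\nabla_w-\Delta_w+A)u\|,$$
uniformly in $\beta$ and $A$.

*Proof.* In Fourier variables the operator is $K=-\xi\cdot\nabla_\eta+i\beta\cdot\eta+|\eta|^2+A$. Put
$$r=|\xi|^{1/3},\qquad t=\xi\cdot\eta/r^4,\qquad M=|\eta|^2+10r^2(2+\arctan t).$$
Then
$$M|\eta|^2+\tfrac12\xi\cdot\nabla_\eta M\ge|\eta|^4+r^4\Big(4t^2+t+\frac5{1+t^2}\Big)\gtrsim M^2.$$
Thus $\|M\hat u\|^2\lesssim\operatorname{Re}\langle K\hat u,M\hat u\rangle$. ∎

**Lemma 2 (transversal crossing).** Let $Y=p\cdot\nabla_q+\mathbf a(x)\cdot\nabla_p-i\lambda$, with $\mathbf a$ real and constant on each half-space. Let $u\in\mathcal C$ be supported in $|p-p_0|\le|v_0|/2$, where $p_0=(v_0,w_0)$. With $\mu=\|\mathbf a\|_\infty/|v_0|$,
$$\|\Delta_pu\|+\||D_q|^{2/3}u\|\lesssim F:=\|(Y-\Delta_p)u\|+\mu\|u\|.$$

*Proof.* Fourier transform in $y$ and fix the frequency $\xi$. Put $N=\|Yu\|+\|\Delta_pu\|+F$ and $e=\|\nabla_pu\|$. The energy identity gives $e^2\le F\|u\|$, and Poincaré's inequality gives $\|u\|\lesssim|v_0|e$. Since $[\nabla_p,Y]=\nabla_q$,
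$$|\xi|\|u\|^2+|\langle\partial_xu,u\rangle|\lesssim Ne.$$
With $\lambda'=\lambda-w_0\cdot\xi$, write
$$\partial_xu=i\lambda'v^{-1}u+r,\qquad r=v^{-1}\big(Yu-i(w-w_0)\cdot\xi\,u-\mathbf a\cdot\nabla_pu\big).$$
The preceding bounds give $\|r\|\|u\|\lesssim Ne$. Pairing with $u$, and using that $v$ has a fixed sign, gives $|\lambda'/v_0|\|u\|^2\lesssim Ne$. Therefore $\|\nabla_qu\|\|u\|\lesssim Ne$, and so $\|\nabla_qu\|e\lesssim NF$.

The identity
$$\|(Y-\Delta_p)u\|^2=\|Yu\|^2+\|\Delta_pu\|^2+2\operatorname{Re}\langle\nabla_qu,\nabla_pu\rangle$$
now yields $N\lesssim F$. Finally, $\||D_q|^{2/3}u\|\le\|\nabla_qu\|^{2/3}\|u\|^{1/3}\lesssim F$. Square and integrate in $\xi$. ∎

The next two sections prove the estimate for glancing directions.

**Proposition 3.** Let $Y=v\partial_x+a\operatorname{sgn}(x)Z-i\lambda$ and $a_+=\max(a,0)$. For all $a,\lambda\in\mathbb R$, $\mu>0$ and $u\in\mathcal H$,
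$$\|Z^2u\|\lesssim(1+a_+/\sqrt\mu)^{1/6}\big(\|(Y-Z^2)u\|+\mu\|u\|\big).$$

The case $a=0$ is Lemma 1. In the variables $(r^3x,rv)$, after division by $r^2$, the parameters become
$$(a/r,\ \lambda/r^2,\ \mu/r^2).\tag6$$

## 4. Attractive force: $a<0$

By (6), take $a=-1$. Put
$$Y_0=v\partial_x-\operatorname{sgn}(x)Z,\qquad Y=Y_0-i\lambda,\qquad V=(v^2+2|x|)^{1/2},\qquad S=2x\partial_x+vZ.$$
Then $Y_0V=0$ and
$$V^2Z=vS-2xY_0.\tag7$$
We prove $\|Z^2u\|\lesssim\|(Y-Z^2)u\|$ on $\mathcal C$, starting with one energy shell.

**Lemma 4.** Let $K=Y-h^2Z^2$, with $h>0$ sufficiently small, and let $\rho=(h|\lambda|)^{1/3}$. If $u\in\mathcal C$ is supported in $\{1/2\le V\le2\}$, then
$$h^2\|Z^2u\|+\min(1,\rho^2)\|u\|\lesssim\|Ku\|.$$

*Proof.* Put $F=\|Ku\|$ and $N=\|Yu\|+h^2\|Z^2u\|$. All functions in this proof are supported in $\{1/20\le V\le20\}$. The energy identity and Poincaré's inequality give
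$$\|hZu\|^2\le F\|u\|,\qquad\|u\|\lesssim\|Zu\|,\qquad h^2\|u\|\lesssim F.\tag8$$

*Step 1: a preliminary bound.* Take a fixed finite partition of unity on the annulus. Choose it so that each piece avoids $x=0$ or lies in a set $|v-v_0|\le|v_0|/2$ with $|v_0|\asymp1$. Apply Lemmas 1 and 2 in the variables $(x/h,v/h)$. The commutators are $O(F+\|u\|)$, so
$$N\lesssim F+\|u\|.\tag9$$
This holds for any function supported in the larger annulus.

*Step 2: $\rho$ bounded below.* Use $i\lambda=v\partial_x-\operatorname{sgn}(x)Z-Y$ and
$$\langle v\partial_xu,u\rangle=-\langle Yu,Z(vu)\rangle+\langle Zu,Y(vu)\rangle.$$
They give $|\lambda|\|u\|^2\lesssim(N+\|u\|)\|Zu\|$. By (8) and (9),
$$\rho^3\|u\|^2\lesssim(F+\|u\|)(F\|u\|)^{1/2}.$$
Thus $\|u\|\lesssim(1+\rho^{-6})F$. This proves the lemma for $\rho\ge\rho_0$, for any fixed $\rho_0>0$. Assume from now on that $\rho$ is small.

*Step 3: dilations.* The unitary group $U_tu=e^{3t/2}u(e^{2t}x,e^tv)$ has generator $S+\frac32$ and satisfies
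$$ZU_t=e^tU_tZ,\qquad YU_t=e^tU_tY+i\lambda(e^t-1)U_t.$$
Put $D_t=U_t-1$. For $|t|\le1$,
$$\|[K,U_t]u\|+\|[Y,U_t]u\|\lesssim|t|(N+|\lambda|\|u\|).\tag{10}$$
For $g$ supported in the annulus we also have
$$\|g\|^2\lesssim\|vg\|^2+\|vg\|\|Yg\|,\qquad\|vD_tg\|\lesssim|t|\big(\|Zg\|+\|Yg\|+|\lambda|\|g\|\big).\tag{11}$$
The first follows by integrating $Y_0(xv)=v^2-|x|$ against $|g|^2$. The second follows from (7) and $D_tg=\int_0^tU_{t'}(S+\frac32)g\,dt'$.

We claim that
$$\rho^2\|u\|\lesssim F+\rho^2N.\tag{12}$$
For $\rho\le h$ this is (8). Otherwise take $t=h/\rho$, so that $t|\lambda|=\rho^2$. By (8), $|\langle Yu,U_{\pm t}u\rangle|\lesssim F\|u\|$. As in the proof of (3), this gives
$$\rho^2\|u\|\lesssim F+\rho^2\|D_tu\|.$$
By (10) and (11), $\|D_tu\|\lesssim t\|Zu\|+N+\rho^2\|u\|$. Also $\rho^2t\|Zu\|\le(F\rho^2\|u\|)^{1/2}$. Absorption proves (12).

Put $F_1=F+(\rho^2+h)N$, so that $(\rho^2+h^2)\|u\|\lesssim F_1$. It suffices to prove $N\lesssim F_1$. We may normalize $N=1$ and assume $F_1\le1$.

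*Step 4: differences.* Taking suprema over $|t|,|t'|\le h$, put
$$E_1=\sup\|hZD_tu\|,\qquad E_2=\sup\|D_tD_{t'}u\|.$$
Since $D_t^*=D_{-t}$, we have $\|D_tu\|^2\le E_2\|u\|$. Hence $(\rho+h)\|D_tu\|\lesssim(F_1E_2)^{1/2}$. The energy identity for $D_tu$ reads
$$\|hZD_tu\|^2=\operatorname{Re}\langle Ku,D_{-t}D_tu\rangle+\operatorname{Re}\langle[K,U_t]u,D_tu\rangle.$$
By (10), it gives $E_1^2\lesssim F_1E_2+(F_1E_2)^{1/2}$.

Next, the formula for $YU_t$ and (11) give $\|YD_tD_{t'}u\|\lesssim1$ and $\|vD_tD_{t'}u\|\lesssim E_1+F_1$. Thus $E_2^2\lesssim(E_1+F_1)(E_1+1)$. These inequalities first imply $E_1,E_2\lesssim1$, and then
$$E_1\lesssim F_1^{1/4},\qquad E_2\lesssim F_1^{1/8}.\tag{13}$$

*Step 5: averaging.* Choose an even $\varphi\in C_c^\infty(-1,1)$ of integral one. Put
$$u_1=\int\varphi(t)U_{ht}u\,dt,\qquad u_2=u-u_1=\tfrac12\int\varphi(t)D_{ht}D_{-ht}u\,dt.$$
By (10), $\|Ku_1\|+\|Ku_2\|\lesssim F_1$. Then (9) gives $\|Yu_2\|\lesssim F_1+E_2$.

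The function $g=h(S+\frac32)u_1=-\int\varphi'(t)D_{ht}u\,dt$ satisfies $\|hZg\|\lesssim E_1$. By (7),
$$h^2Z^2u_1=hZ\frac{vg}{V^2}-h^2Z\frac{(\frac32v+2i\lambda x)u_1}{V^2}-h^2Z\frac{2xYu_1}{V^2}.$$
By Poincaré's inequality, the first term has norm $O(E_1)$. The second has norm $O((h+\rho^3)\|hZu\|)=O(F_1)$. The real part of the pairing of the third with $Yu_1$ is $O(h^2\|Yu_1\|^2)$, by integration by parts in $v$.

Pairing $Yu_1=Ku_1+h^2Z^2u_1$ with $Yu_1$ therefore gives $\|Yu_1\|\lesssim F_1+E_1$. By (13), $1=N\le2\|Yu\|+F\lesssim F_1^{1/8}$. Hence $N\lesssim F_1$. ∎

### Summing the shells

Now let $K=Y-Z^2$ and $F=\|Ku\|$. Put $A_\ell=\{\ell/2\le V\le2\ell\}$. Apply Lemma 4 in the variables $(x/\ell^2,v/\ell)$, with $h=\ell^{-1/2}$. For large $\ell$ and $g$ supported in $A_\ell$, it gives
$$\|Z^2g\|+\min\big(\ell^{-1},(|\lambda|/\ell)^{2/3}\big)\|g\|\lesssim\|Kg\|.\tag{14}$$
For any $g$, Lemma 1 with the force treated as a source gives
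$$\|Z^2g\|\lesssim\|Kg\|+\|Zg\|.\tag{15}$$

For large $M$ and $\ell\in\{M,2M,4M,\dots\}$, put
$$\chi_M=\chi(V/M),\quad\psi_\ell=\chi(V/\ell)-\chi(2V/\ell),\quad\phi=\max(M,V)^{-2},\quad I=\|\phi^{1/2}Zu\|.$$
Then $\chi_M+\sum_{\ell>M}\psi_\ell=1$ everywhere, and $\sum_{\ell\ge M}\psi_\ell=1$ on $\{V\ge M\}$.

**The case $\lambda=0$.** Put $N=\|Y_0u\|$ and $N_M=\|Y_0u\|_{V\ge M}$. The level sets of $V$ are orbits of period $4V$. Let $\vartheta\in\mathbb R/4\mathbb Z$ be the time from $(0,V)$, divided by $V$. Then
$$Y_0=V^{-1}\partial_\vartheta,\qquad S=V\partial_V,\qquad dx\,dv=V^2dV\,d\vartheta,$$
and $\alpha=v/V$ depends only on $\vartheta$.

Define $u_*(V)=\int\alpha^2u\,d\vartheta\big/\int\alpha^2d\vartheta$. By (7), $\alpha\partial_V=Z+2xV^{-2}Y_0$. Thus, on each orbit,
$$\|u-u_*\|_{L^2_\vartheta}\lesssim V\|Y_0u\|_{L^2_\vartheta},\qquad|u_*'|\lesssim\|Zu\|_{L^2_\vartheta}+\|Y_0u\|_{L^2_\vartheta}.\tag{16}$$
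In particular,
$$\ell^{-1}\|u-u_*(\ell)\|_{A_\ell}\lesssim\|Zu\|_{A_\ell}+\|Y_0u\|_{A_\ell}.\tag{17}$$
The same holds on $\{\ell\le V\le2\ell\}$.

Let $\Phi(V)=-\int_V^\infty\phi u_*'$ and $\zeta=\phi(u-u_*)+\Phi$. Since $\zeta-\phi u$ depends only on $V$, we have $\operatorname{Re}\langle Y_0u,\zeta\rangle=0$. Also
$$Z\zeta=\phi Zu+(Z\phi)(u-u_*),\qquad|Z\phi|\le2\phi^{3/2}1_{V\ge M}.$$
Hardy's inequality $\|\Phi\|\lesssim\|V\Phi'\|$ and (16) give $\|\zeta\|\lesssim I+N/M$. Pairing $Ku$ with $\zeta$ yields
$$I^2\lesssim F(I+N/M)+IN_M/M.\tag{18}$$
In particular, $I\lesssim F+N/M$.

Apply (14) to $\psi_\ell(u-u_*(\ell))$, use (17), and sum the squares. This gives
$$N_M\lesssim F+I+N/M\lesssim F+N/M.$$
Apply (15) to $\chi_M(u-u_*(M))$, again using (17). Together with (18), we obtain
$$N\lesssim F+MI+N_M\lesssim MF+(MFN)^{1/2}+N/M.$$
Fixing $M$ large proves $N\lesssim F$, hence $\|Z^2u\|\lesssim F$.

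**The case $\lambda\ne0$.** Take $M=M_0(1+|\lambda|^{-1/2})$ and put $I_0=\|\phi u\|$. Pairing $Ku$ with $\phi u$ gives $I\lesssim F+I_0$. Therefore
$$\|K(\chi_Mu)\|^2+\sum_\ell\|K(\psi_\ell u)\|^2\lesssim(F+I_0)^2.$$
For $\ell\ge M$, the minimum in (14) is at least $M_0\ell^{-2}$. Thus $\|\phi u\|_{V\ge M}\lesssim(F+I_0)/M_0$. Poincaré's inequality gives
$$M^{-2}\|\chi_Mu\|^2\lesssim\|Z(\chi_Mu)\|^2=\operatorname{Re}\langle Ku,\chi_M^2u\rangle+\|(Z\chi_M)u\|^2.$$
Hence $M^{-2}\|\chi_Mu\|\lesssim F+\|\phi u\|_{V\ge M}$. Fixing $M_0$ large gives $I_0+I\lesssim F$.

The pieces $\psi_\ell u$ are now controlled by (14). If $|\lambda|\le1$, then $|\lambda|\|\chi_Mu\|\lesssim F$, and the case $\lambda=0$ applies to $\chi_Mu$. If $|\lambda|\ge1$, then $M$ is bounded and (15) applies. This proves Proposition 3 for $a<0$.

## 5. Repulsive force: $a>0$

By (6), take $\mu=1$, and put $K=Y-Z^2+1$. For $a\le1$, use Lemma 1 and $\|Zu\|\le\|Ku\|$. Assume now $a\ge1$. Put
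$$Y_+=v\partial_x+aZ-i\lambda,\qquad\Omega=\{\operatorname{sgn}(x)v\ge-2/a\}.$$
We first show that sources in the outgoing region $\Omega$ cause no loss.

**Lemma 5.** If $u\in\mathcal H$ and $g=Ku$ vanishes outside $\Omega$, then $\|Z^2u\|\lesssim\|g\|$.

*Proof.* Rescale to $a=1$; the constant term stays positive. The function $\omega(t)=(1+e^{t/2})^{-1}$ is decreasing and satisfies $\omega'+\omega''\le-\frac12|\omega'|$.

Pair the equation with $\omega(\operatorname{sgn}(x)v)u$. For smooth $u$, the contribution of $x=0$ is
$$\tfrac12\int v\big(\omega(-v)-\omega(v)\big)|u(0,v)|^2dv\ge0.$$
By density,
$$\int\omega|Zu|^2+\tfrac14\int|\omega'||u|^2\le\operatorname{Re}\langle g,\omega u\rangle.$$
On $\Omega$ we have $\omega^2\lesssim|\omega'|$. Hence $u$ and $Zu$ are $O(\|g\|)$ in $L^2(\{\operatorname{sgn}(x)v\le2\})$.

Apply Lemma 1 to $\chi(v)u$ with force $-1$, and to $(1-\chi(v))u$ with force $+1$. The commutators and the errors in the force are all supported in that set. ∎

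Call $\tilde\phi\in\mathcal H$ a *continuation* of $\phi$ if $\tilde\phi=1_{x>0}\phi$ outside $\Omega$. Write $\mathcal N(u)=\|Yu\|+\|Z^2u\|+\|u\|$.

**Lemma 6.** Suppose $\hat\phi$ is supported in a fixed ball and $\|\phi\|+\|Y_+\phi\|\le1$. Then $\phi$ has a continuation with $\mathcal N(\tilde\phi)\lesssim a^{1/6}$.

*Proof.* The function $Y_+\phi$ has Fourier support in the same ball, and $[Z,Y_+]=\partial_x$. Thus every derivative $\psi$ of $\phi$ of fixed order satisfies
$$\|\psi\|_\infty+\|\psi\|+\|Y_+\psi\|\lesssim1.$$

*A flux bound.* In the coordinates $(z,v)$, with $z=v^2/(2a)-x$, we have $Y_+=a\partial_v-i\lambda$. Hence $a\sup_v|\psi|^2\le2\|\psi\|_{L^2_v}\|Y_+\psi\|_{L^2_v}$. Cauchy–Schwarz and Sobolev's inequality in $z$ show that
$$M(z):=a\sum_{|\alpha|\le2}\sup_v|\partial^\alpha\phi|^2\quad\text{satisfies}\quad\|M\|_{L^1}+\|M\|_{L^\infty}\lesssim1.\tag{19}$$

*The construction.* On $\{xv>0,\ v^2>2a|x|\}$ define
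$$v_0=\operatorname{sgn}(v)\sqrt{v^2-2a|x|},\qquad t=\frac{|v|-|v_0|}a,\qquad\Phi=\big(v_0t+\tfrac12at^2,\ v_0+at\big).$$
Thus $v_0$ is the velocity at the crossing of $x=0$, and $t$ is the time since then. The map $\Phi$ is the identity for $x>0$ and equals $(x+at^2,v+2at)$ for $x<0$. On each side it is injective and measure preserving, and $Y(\phi\circ\Phi)=(Y_+\phi)\circ\Phi$. Moreover, $dx\,dv=|v_0|dv_0\,dt$ and $z\circ\Phi=v_0^2/(2a)$.

For $\nu=2^k/a$, $k\ge1$, put
$$\psi_\nu(v)=\chi(|v|/\nu)-\chi(2|v|/\nu),\qquad\nu_1=\min(1,\nu),\qquad\tau_\nu=\min\big(1,(\nu\nu_1/a)^{2/3}\big).$$
Extending by zero, define
$$\phi_\nu=-\operatorname{sgn}(v_0)\psi_\nu(v_0)\chi(t/\tau_\nu)\,\phi\circ\Phi,\qquad\phi_0=-1_{x>0}\chi(a|v|)\chi(a^3x)\phi.$$
These functions are supported in $\Omega$ and have bounded overlap. Set $\tilde\phi=1_{x>0}\phi+\phi_0+\sum_\nu\phi_\nu$. Both of its traces at $x=0$ equal $1_{v<0}(1-\chi(a|v|))\phi$. We may therefore estimate it on each half-plane separately.

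*The estimates.* The support of $\phi_0$ has area $O(a^{-4})$, and differentiating its cutoffs in $Y$ or $Z^2$ costs $O(a^2)$. Thus $\mathcal N(\phi_0)\lesssim1$.

For $v_0>0$, put $n=v/v_0=1+at/v_0$. Then
$$Zv_0=n,\qquad Z^2v_0=\frac{1-n^2}{v_0},\qquad Zt=-\frac t{v_0},\qquad Z^2t=\frac{t(1+n)}{v_0^2}.$$
The case $v_0<0$ is symmetric. Let $n_\nu=1+a\tau_\nu/\nu$. On the support of $\phi_\nu$, we get $|Z\Phi|\lesssim n_\nu$ and $|Z^2\Phi|\lesssim n_\nu^2/\nu$. For $k\le2$, the derivative $Z^k$ of each cutoff is $O((n_\nu/\nu)^k)$.

Since $a\nu\ge1$, the definition of $\tau_\nu$ gives $(n_\nu/\nu_1)^2\lesssim\tau_\nu^{-1}$. Consequently,
$$|\phi_\nu|+|Y\phi_\nu|+|Z^2\phi_\nu|\lesssim\Big(|Y_+\phi|+\tau_\nu^{-1}\sum_{|\alpha|\le2}|\partial^\alpha\phi|\Big)\circ\Phi.$$
Squaring and integrating over the supports gives
$$\sum_\nu\mathcal N(\phi_\nu)^2\lesssim1+\sum_\nu\tau_\nu^{-1}\int_{z\asymp\nu^2/a}M(z)\,dz.$$
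For $\nu\ge\sqrt a$ we have $\tau_\nu^{-1}\le a^{1/3}$, and we use the $L^1$ bound in (19). By the $L^\infty$ bound, the remaining terms contribute at most a constant times
$$\sum_{\nu\le1}a^{-1/3}\nu^{2/3}+\sum_{1\le\nu\le\sqrt a}a^{-1/3}\nu^{4/3}\lesssim a^{1/3}.\qquad∎$$

**End of the proof of Proposition 3.** The operator $K_+=Y_+-Z^2+1$ maps $\mathcal H$ onto $L^2$. Indeed, its range is closed by Lemma 1 and the energy identity. The Fourier transform of a vector orthogonal to the range has modulus $c(\xi)e^{-(\eta+\eta^3/3)/\xi}$, so it must vanish.

Let $f=Ku$ and solve $K_+\phi=1_{x>0}f$. With $\Lambda=(1+\xi^2+\eta^6)^{1/6}$, Lemma 1 gives $\|\Lambda^2\hat\phi\|+\|Y_+\phi\|\lesssim\|f\|$.

Decompose $\phi$ with the Fourier multipliers $\chi(\Lambda/r)-\chi(2\Lambda/r)$, for dyadic $1\le r\le a$. Call the pieces $\phi^r$ and the remainder $\phi^\infty$. The commutator of $Y_+$ with any of these multipliers $m$ has symbol $-\xi\partial_\eta m=O(\Lambda^2)$. Hence
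$$r^2\|\phi^r\|+\|Y_+\phi^r\|\lesssim\|f\|,\qquad a^2\|\phi^\infty\|+\|Z^2\phi^\infty\|+\|Y_+\phi^\infty\|\lesssim\|f\|.$$

The definition of $\Omega$ is invariant under (6). Lemma 6 therefore gives a continuation of $\phi^r$ with $\mathcal N\lesssim(a/r)^{1/6}\|f\|$. Also $\chi(av)\phi^\infty$ is a continuation of $\phi^\infty$ with $\mathcal N\lesssim\|f\|$. Sum the geometric series, and treat $1_{x<0}f$ by the symmetry $(x,v)\mapsto(-x,-v)$.

We obtain $\tilde u\in\mathcal H$ such that $\mathcal N(\tilde u)\lesssim a^{1/6}\|f\|$ and $K\tilde u=f$ outside $\Omega$. Lemma 5 applied to $u-\tilde u$ completes the proof. ∎

## 6. Proof of part (a)

### Adding the tangential variables

Consider
$$Y=p\cdot\nabla_q+a\operatorname{sgn}(x)Z+\beta\cdot\nabla_w-i\lambda,\tag{20}$$
and put $F=\|(Y-\Delta_p)u\|+\mu\|u\|$. Lemma 1 gives $\|\Delta_wu\|+\||D_y|^{2/3}u\|\lesssim F$.

The field $w\cdot\nabla_y+\beta\cdot\nabla_w$ generates a unitary group on $L^2_{y,w}$. Diagonalize it by the spectral theorem, and treat $\Delta_wu$ as a source. Since Proposition 3 is uniform in $\lambda$,
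$$\|\Delta_pu\|+\|Yu\|\lesssim(1+a_+/\sqrt\mu)^{1/6}F.\tag{21}$$

### Localization

Let $u$ be a component as in Section 2. Choose $\psi\in C_c^\infty((-1,1)^d)$ whose integer translates sum to one. For small $\varepsilon$, put
$$u_j=\psi(p-p_0)\,\psi\big(R(q-q_0)/\varepsilon\big)\,u,$$
where $j=(p_0,q_0)$, $p_0\in\mathbb Z^d$, $R=\langle p_0\rangle$ and $q_0\in\varepsilon R^{-1}\mathbb Z^d$.

The commutator of $L$ with each cutoff is $O_\varepsilon(R^2|u|+|\nabla_pu|)$. Thus $F_j=\mathcal F(u_j)$ satisfies
$$\sum_jF_j^2\le C_\varepsilon\mathcal F(u)^2.\tag{22}$$

Freeze $G$ and $g^{ij}$ at $(q_0,p_0)$, using one-sided values if $x_0=0$. The errors are $O(R)$ and $O(\varepsilon/R)$, respectively. A uniformly bounded linear change, tangential in boundary charts, makes the frozen metric Euclidean. There are three cases.

1. The box does not meet $x=0$. Lemma 1 applies.
2. $x_0=0$ and $|v_0|\ge C_0$, with $C_0$ a large fixed constant. Lemma 2 applies, with $\mu\lesssim R^2$.
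3. $x_0=0$ and $|v_0|<C_0$. The term containing $v$ in (4) is another $O(R)$ error. The transport operator is then (20), with $a=-\mathrm{II}(w_0,w_0)=O(R^2)$. We use (21) with $\mu=R^2$.

In each case, with $C$ independent of $\varepsilon$,
$$\|\nabla_p^2u_j\|\le CR^\kappa\big(F_j+\varepsilon R^{-1}\|\nabla_p^2u_j\|\big).$$
Fix $\varepsilon$ small. Then
$$\|\nabla_p^2u_j\|\lesssim R^\kappa F_j,\qquad\|\nabla_pu_j\|\lesssim R^{-1}F_j,\tag{23}$$
and the frozen operator applied to $u_j$ has norm $O(F_j)$.

### Vertical regularity

By (22) and (23), $\|\langle p\rangle^{-\kappa}\nabla_p^2u\|\lesssim\mathcal F(u)$. When $\kappa=1/6$, interpolation gives
$$\|u_j\|_{L^2_qH_p^{13/7}}\lesssim(R^{-1}F_j)^{1/7}(R^{1/6}F_j)^{6/7}=F_j.$$
These bounds sum in squares. Indeed, with slightly larger cutoffs $\tilde\psi_j$, the map $(g_j)\mapsto\sum\tilde\psi_jg_j$ is bounded from $\ell^2(L^2_qH_p^k)$ to $L^2_qH_p^k$ for $k=1,2$, hence for $k=13/7$. This proves the bounds on $\mathcal O^\theta s$ and $\langle p\rangle^{-\kappa}\mathcal Os$.

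### The trace and the gain $1/2$

Put $T_0=p\cdot\nabla_q-i\lambda$. Since $|G|\lesssim|p|^2$, the vertical estimate gives $\|\langle p\rangle^{-1}T_0u\|\lesssim\mathcal F(u)$. For fixed $p$,
$$v\int|u(0,y,p)|^2dy=-2\operatorname{Re}\int_{x>0}\bar u\,T_0u\,dq.$$
Therefore $\|\langle p\rangle^\gamma u\|_\partial^2\lesssim\|\langle p\rangle^{2\gamma+1}u\|\mathcal F(u)$. Taking $\gamma=\pm1/2$ and using (2) and (3) proves both trace bounds.

After Fourier transformation in $q$, integration by parts gives
$$\xi_k\int|\hat u|^2dp=-2\operatorname{Re}\int(p\cdot\xi-\lambda)\hat u\,\overline{\partial_{p_k}\hat u}\,dp.$$
Thus $\||D_q|^{1/2}u\|^2\lesssim\|\langle p\rangle^{-1}T_0u\|\|\langle p\rangle\nabla_pu\|\lesssim\mathcal F(u)^2$. By (5), the $\mathcal W^{1/2}$ bound holds on every $Q$.

### The gains $2/3$ and $13/21$

Assume $\mathrm{II}\le0$. For each $h$ and $k$, the functions $\delta_h^ku_j$ have bounded overlap. It therefore suffices to prove $[u_j]_\sigma\lesssim F_j$.

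Lemmas 1 and 2 give this with exponent $2/3$ in cases 1 and 2, and in case 3 when $a=0$. This settles $\mathrm{II}\equiv0$. Tangential derivatives of order $2/3$ are also controlled in case 3. It remains to bound normal differences for (20) with $a>0$.

On $L^2(\{x>0,v>0\})$ consider three contractions:

- $T_1$, translation of $x$ by $h=t\delta$, where $t,\delta>0$;
- $T_2$, translation of $v$ by $\delta$;
- $T_3=e^{tY}$, composition with the forward flow multiplied by $e^{-i\lambda t}$.

The operator $T_1$ commutes with the others, and $T_2T_3=T_1T_3T_2$. Hence $(T_2-T_1)^kT_3=T_1^kT_3(T_2-1)^k$. For $k=1,2$, this gives
$$\|(T_2-T_1)^ku_j\|\lesssim\delta^k\|Z^ku_j\|+t\|Yu_j\|.$$
Expanding $(T_1-1)^3=((T_2-1)-(T_2-T_1))^3$ gives the same bound for $(T_1-1)^3u_j$. On $\{x>0,v<0\}$, use $-t$ and $-\delta$ instead.

By (23), also $\|Yu_j\|\lesssim R^{1/6}F_j$. Optimizing subject to $t\delta=h$ yields
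$$\|(\delta_h^1)^3u_j\|_{x>0}\lesssim F_j\min\big(R^{-5/12}h^{1/2},\ R^{1/6}h^{2/3}\big).$$
The two expressions agree at $h=R^{-7/2}$, where both equal $h^{13/21}$. Since $1/2<13/21<2/3$,
$$\int_0^\infty\|(\delta_h^1)^3u_j\|_{x>0}^2\,h^{-1-26/21}dh\lesssim F_j^2.$$
To pass to first differences, take this weighted $L^2(dh)$ norm of
$$2^k\|(\delta^1_h)^ku_j\|\le\|(\delta^1_{2h})^ku_j\|+C\|(\delta^1_h)^{k+1}u_j\|$$
for $k=2$ and then $k=1$, and use $2^{13/21}<2$. This completes the proof of (a). ∎

## 7. Proof of part (b)

We construct functions with $\mathcal F(u)\lesssim R^2\|u\|$ as $R\to\infty$. They are placed in a component on which $J=1$. In this section $\psi$ denotes a fixed nonzero bump function, and $0\ne\varphi\in C_c^\infty(1,2)$ is real.

### Interior examples

In normal coordinates take
$$u=e^{i\xi\cdot q}\psi(Rq)\psi(R(p-p_0)),\qquad|p_0|\le R,\quad|\xi|\le R^3,\quad\lambda=p_0\cdot\xi.$$
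On its support $G=O(R)$, so $\mathcal F(u)\lesssim R^2\|u\|$.

- The choice $\xi=0$, $|p_0|=R$ excludes $\theta>1$ and $\kappa<0$.
- The choice $p_0=0$, $\xi=R^3e_1$ excludes $\sigma>2/3$, by (5).
- The choice $p_0=Re_1$, $\xi=R^3e_1$ has $\lambda=R^4$, so $\langle\lambda\rangle^{1/2}$ is optimal.

### Transplanting boundary examples

Suppose $\mathrm{II}(\omega,\omega)=-k\ne0$ for a unit tangent vector $\omega$. Use normal coordinates $y$ on $\partial Q$ at that point, and put $a=kR$.

Let $U(x,v)$ be smooth on $x\ge0$, even in $v$ at $x=0$, and supported in $x+|v|\lesssim R$. Suppose that, for some real $\tau=O(R)$,
$$\|(v\partial_x+aZ-i\tau-Z^2)U\|+\|ZU\|\lesssim\|U\|.\tag{24}$$
Set
$$u=U(R^3x,Rv)\,e^{-i\tau R\omega\cdot y}\,\psi(Ry)\psi(w-R\omega).$$
On its support, $G^v=kR^2+O(R)$ and $G^w=O(R)$. Also $\|(w\cdot\nabla_y+i\tau R^2)u\|\lesssim R^2\|u\|$. Thus $u$ defines an element of the core, and $\mathcal F(u)\lesssim R^2\|u\|$ with $\lambda=0$.

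### A convex direction: $a<0$

Take the whispering-gallery function $U=\varphi(v^2+2|a|x)$ and $\tau=0$. It is annihilated by $v\partial_x+aZ$, so (24) holds.

The function $u$ is supported in $x\lesssim R^{-4}$. By (5) and direct integration,
$$\|u\|_{\mathcal W^\gamma}\gtrsim R^{4\gamma}\|u\|,\qquad\|\langle p\rangle^\gamma u\|_\partial\asymp R^{\gamma+3/2}\|u\|.$$
Neither the Sobolev exponent nor the trace exponent can exceed $1/2$.

### A concave direction: $a>0$

On $\{x\ge0,\ v^2>2ax\}$ put
$$v_0=\sqrt{v^2-2ax},\qquad z=\frac{v_0^2}{2a},\qquad t=\frac{v-\operatorname{sgn}(v)v_0}a.$$
Then
$$dx\,dv=a\,dz\,dt,\qquad v\partial_x+aZ=\partial_t,\qquad Z=\frac va\partial_z-\frac{|t|}{v_0}\partial_t.$$
Take $\tau=a$ and $U=e^{i\Theta}A$, extended by zero, where
$$\Theta=at-v_0,\qquad A=\varphi(z)\chi(2|t|)\exp\Big(-\frac{2a}{3z}t_+^3\Big),\qquad t_+=\max(t,0).$$
The pieces $U_\pm=1_{\pm v>0}U$ are smooth and have disjoint supports, and $U(0,v)$ is even. Moreover, $\|U_+\|\asymp a^{-1/6}\|U\|$.

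We verify (24). For $t<0$ we have $Z\Theta=1$. For $t>0$,
$$Z\Theta=-1-2at/v_0,\qquad Z^2\Theta=2at(v+v_0)/v_0^3=O(1+\sqrt a\,t).$$
The formula for $Z$ gives $|Z^kA|\lesssim e^{-cat_+^3}$ for $k\le2$, with some $c>0$. The residual in (24) is
$$e^{i\Theta}\big[\partial_tA+(Z\Theta)^2A-i(Z^2\Theta)A-2i(Z\Theta)ZA-Z^2A\big].$$
The terms $\mp2at_+^2A/z$ in the first two summands cancel. The rest is $O((1+\sqrt a\,t_+)e^{-cat_+^3})$, and so is $ZU$. Since $\int_0^1(1+at^2)e^{-2cat^3}dt\lesssim1$, (24) follows.

Because $A$ is real, $\|ZU_+\|\ge\|(Z\Theta)U_+\|\gtrsim a^{1/6}\|U_+\|$. For $1/2<\gamma\le1$, Hölder's inequality then gives $\||D_v|^{2\gamma}U_+\|\gtrsim a^{\gamma/3}\|U_+\|$. On the other hand, $\||D_v|^{2\gamma}U_-\|\lesssim\|U\|$. Therefore
$$\|\mathcal O^\gamma u\|\gtrsim R^{2\gamma+(2\gamma-1)/6}\|u\|.$$
The exponent exceeds $2$ exactly when $\gamma>13/14$. Taking $\gamma=1$ also excludes $\kappa<1/6$.

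Finally, on $v>0$ we have $\partial_x\Theta=\sqrt{2a/z}$ and $\partial_x=-\partial_z+v_0^{-1}\partial_t$. Thus $\|\partial_xA\|_{v>0}\lesssim\|U_+\|$. For large $a$, translation of $x$ by $a^{-1/2}$ changes the phase by an amount in $[1,3/2]$, and changes the amplitude by $o(\|U_+\|)$ in $L^2$.

For $h=R^{-3}a^{-1/2}\asymp R^{-7/2}$, it follows that $\|\delta_h^1u\|_{x>0}\gtrsim R^{-1/6}\|u\|$. By (5),
$$\|u\|_{\mathcal W^\gamma}\gtrsim R^{7\gamma/2-1/6}\|u\|.$$
This excludes $\gamma>13/21$ and completes the proof of (b). ∎
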